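\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\co}{co}

\title{On the signatures of units in real multiquadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The signatures of the units of a totally real Galois number field form an ideal of the mod $2$ group algebra of its Galois group. The dimension of this ideal is the unit signature rank. We prove that every integer $s$ with $1\le s\le 2^t$ is the unit signature rank of infinitely many real multiquadratic fields of degree $2^t$, thereby extending results of Dummit and Kisilevsky on biquadratic fields to all degrees. For each $s$, the number of such fields of bounded discriminant agrees with the number of all multiquadratic fields of that degree up to logarithmic factors. We also realize, as the signature group of a real field with Galois group $G\simeq(\Z/2\Z)^t$, every ideal of $\F_2[G]$ that properly contains $(g-1)$ for some $g\neq1$.
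\end{abstract}

\section{Introduction}

Let $K$ be a totally real Galois number field with Galois group $G$ and unit group $E_K$. The \textit{signature} of $u\in K^\times$ is the sum in $\F_2[G]$ of those $g\in G$ for which $g^{-1}(u)<0$. The signatures of the units form a non-zero left ideal
\[
\Sig(K)\subseteq \F_2[G],
\]
whose dimension $s(K)$ is the \textit{unit signature rank} of $K$. The \textit{deficiency} $\delta(K)=[K:\Q]-s(K)$ is the dimension of the group of totally positive units modulo squares, and $2^{\delta(K)}$ is the quotient of the narrow class number by the class number. A basic problem is to decide which values $s(K)$ can take when $G$ is given. We refer to \cite{DDK,DV} for background.

For $G=\Z/2\Z$, we have $s(K)=2$ exactly when the fundamental unit has norm $-1$. Both ranks occur, and Koymans and Pagano \cite{KP} have determined how often the larger one does. For $G=(\Z/2\Z)^2$, the possible unit groups were described by Kuroda \cite{Kuroda} and Kubota \cite{Kubota}. Building on this description, Dummit and Kisilevsky \cite{DK} exhibited infinitely many real biquadratic fields of each signature rank $1,2,3,4$. For multiquadratic fields of higher degree, they proved that the deficiency is unbounded. To our knowledge, the set of ranks occurring for $G=(\Z/2\Z)^t$ has not been determined for general $t$. We settle this problem.

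\begin{thmx}\label{A}
Let $t\ge1$ and $1\le s\le 2^t$. There are infinitely many real multiquadratic fields of degree $2^t$ with unit signature rank $s$. More precisely, as $\Delta\to\infty$, the number of such fields with discriminant at most $\Delta$ is
\[
\gg_t \ \Delta^{1/2^{t-1}}/\log\Delta .
\]
\end{thmx}

The exponent is optimal, since the number of all multiquadratic fields of degree $2^t$ with discriminant at most $\Delta$ is $O_t(\Delta^{1/2^{t-1}}(\log\Delta)^{2^t-2})$ by Wright \cite{Wright}.

Two difficulties arise when $t$ is large. First, the units of $K$ are obtained from those of its quadratic subfields by repeated extraction of square roots, and there is no practical list of the possible outcomes. Secondly, the arithmetic invariants that decide the outcome include symbols in which one ramified prime occurs several times. Such symbols cannot be prescribed directly by Chebotarev's theorem. The two parts of this paper deal with these difficulties in turn.

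\begin{center}
I. Algebraic Part (\S\ref{sec-Koch} -- \S\ref{sec-graphs})
\end{center}

We do not compute any units of large degree. By class field theory, $\Sig(K)$ is the annihilator of a complex conjugation in the narrow class group. In \S\ref{sec-Koch}, we use Koch's presentation of tame pro-$2$ Galois groups to write the $2$-part of this class group as a quotient of an explicit $\Z_2[G]$-lattice. In \S\ref{sec-criterion}, we show that $\Sig(K)$ can be found from approximations to the complex conjugation and to a few Frobenius elements. Most of the relations of the class group may remain unknown. This is possible because the norm relation between the subgroups of $G$ bounds the exponent of the class group, and because the dependencies among the relations form a copy of the cyclic lattice $\Z_2[G]/(s_G)$. The combinatorial input needed later is collected in \S\ref{sec-graphs}.

\begin{center}
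II. Arithmetic Part (\S\ref{sec-grids} -- \S\ref{sec-stable})
\end{center}

In \S\ref{sec-grids}, we construct many candidates for each ramified prime, and we prescribe only invariants that involve distinct primes. An averaging argument then shows that the remaining invariants cannot prevent us from reaching the required approximation. This yields the following theorem, which is proved in \S\ref{sec-proofB} and covers all ranks above $2^{t-1}$.

\begin{thmx}\label{B}
Let $G=(\Z/2\Z)^t$ with $t\ge1$, let $1\ne g\in G$, and let $J$ be an ideal of $\F_2[G]$ with $J\supsetneq(g-1)$. Then there are $\gg_t\Delta^{1/2^{t-1}}/\log\Delta$ real fields $K$ of discriminant at most $\Delta$ admitting an isomorphism $\Gal(K/\Q)\simeq G$ under which $\Sig(K)=J$.
\end{thmx}

The ideal $J=\F_2[G]$ is allowed. It corresponds to fields with a unit of norm $-1$, which are the fields singled out in Stadnik's analogue of Artin's conjecture \cite{Stadnik}.

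The idea of averaging over a product of sets of primes is due to Smith \cite{Smith}. It was adapted to the negative Pell equation in \cite{KP}, and extensions similar to those of \S\ref{sec-grids} were used for class groups of multiquadratic fields in \cite{KP2}. We work with the reduced Magnus expansion that comes from Milnor's theory of links \cite{Milnor}, whose arithmetic counterpart was developed by Morishita \cite{Morishita}. We do not need the reflection principles of \cite{Smith,KP}.

The smaller ranks are obtained in \S\ref{sec-stable} by a different method. As in \cite{DK}, it starts from Kubota's invariant of a quadratic unit of norm $1$.

\begin{thmx}\label{C}
Let $k$ be a real multiquadratic field of degree $2^{t-1}$, where $k=\Q$ is allowed. Then there are $\gg_k\Delta^{1/2^{t-1}}/\log\Delta$ real multiquadratic fields $K\supset k$ of degree $2^t$ and discriminant at most $\Delta$ such that $s(K)=s(k)$.
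\end{thmx}

\begin{center}
\textbf{Notations}
\end{center}

We write $[t]=\{1,\dots,t\}$ and $[x,y]=xyx^{-1}y^{-1}$. Longer commutators are left-normed, so that $[x,y,z]=[[x,y],z]$. We regard $\overline\Q$ as a subfield of $\mathbb{C}$, and $\tilde c\in G_\Q=\Gal(\overline\Q/\Q)$ is complex conjugation. An \textit{inertia generator} at an odd prime is an element of an inertia group that generates its maximal pro-$2$ quotient. The $2$-part of the narrow class group of $K$ is denoted by $\Cl_2^+(K)$.

From now on, $G\simeq(\Z/2\Z)^t$ has a fixed basis $g_1,\dots,g_t$. We set:
\begin{tabbing}
$\Lambda,\ I$ \qquad\= : the group ring $\Z_2[G]$ and its augmentation ideal;\\
$X_i$ \> : the element $g_i-1$, which satisfies $X_i^2=-2X_i$;\\
$X_U$ \> : the product $\prod_{i\in U}X_i$ for $U\subseteq[t]$ (these form a $\Z_2$-basis of $\Lambda$);\\
$s_H$ \> : the sum of the elements of a subgroup $H$ of $G$;\\
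$n$ \> : the integer $2t+1$.
\end{tabbing}

\section{Koch presentations and narrow class groups}\label{sec-Koch}

Throughout this section, $V$ is a finite set, whose elements we call \textit{vertices}, and $\kappa:V\to[t]$ is a surjection, which we call a \textit{colouring}.

\subsection{The lattices $M$ and $L$}

Let $(e_v)$ be the standard basis of $\Lambda^V$. We put
\[
m_v=X_{\kappa(v)}e_v,\qquad M=\bigoplus_{v\in V}\Lambda m_v,\qquad L=\ker(M\to I),
\]
where the map $M\to I$ is the sum of the coordinates. This map is surjective, and $\Lambda m_v\simeq\Lambda/(1+g_{\kappa(v)})$. For $k\geq1$, let $M_k=I^{k-1}M$ and $L_k=L\cap M_k$.

\begin{lemm}\label{filtration}
The following statements hold.
\begin{enumerate}
\item[(i)] We have $2M_k\subseteq M_{k+1}$ and $L_{n+1}\subseteq 2^{t+2}L$.
\item[(ii)] The group $L_k/L_{k+1}$ is generated by the elements $2^{k-|U|}X_U(e_v-e_w)$ with $|U|\le k$ and $\kappa(v),\kappa(w)\in U$.
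\end{enumerate}
\end{lemm}

\begin{proof}
A product of $j$ factors $X_i$ whose indices form the set $U$ equals $(-2)^{j-|U|}X_U$. Hence the elements $2^{\max(k-|U|,0)}X_Ue_v$ with $\kappa(v)\in U$ form a $\Z_2$-basis of $M_k$. An element of $M$ lies in $L$ if and only if, for each $U$, its coefficients at the $X_Ue_v$ have sum zero. Both statements follow.
\end{proof}

Let $F$ be the free pro-$2$ group on generators $x_v$ $(v\in V)$. Let $\varphi:F\to G$ be the homomorphism with $\varphi(x_v)=g_{\kappa(v)}$, and let $R$ be its kernel. There is a unique continuous map $\partial:F\to M$ with
\[
\partial x_v=m_v,\qquad \partial(uu')=\partial u+\varphi(u)\partial u'.
\]
The coordinates of $\partial u$ have sum $\varphi(u)-1$, so $\partial R\subseteq L$.

The Magnus expansion $x_v\mapsto1+Y_v$ identifies $\Z_2[[F]]$ with $\Z_2\langle\langle Y_v\rangle\rangle$. For a sequence $\mathbf v=(v_1,\dots,v_j)$ of vertices, let $\co_{\mathbf v}(u)$ be the coefficient of $Y_{v_1}\cdots Y_{v_j}$ in $u\in F$. The map $u-1\mapsto\partial u$ extends to a left $\Z_2[[F]]$-linear map on the augmentation ideal. Therefore,
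\begin{equation}\label{magnus}
\partial u=\sum_{j\ge1}\ \sum_{\mathbf v\in V^j}\co_{\mathbf v}(u)\,X_{\kappa(v_1)}\cdots X_{\kappa(v_j)}e_{v_j},
\end{equation}
and the terms of length $j$ lie in $M_j$. Every crossed homomorphism $f$ satisfies
\begin{equation}\label{crossed}
f([u,x])=(1-uxu^{-1})f(u)+(u-[u,x])f(x).
\end{equation}
Applying this to $\partial$, we obtain for $k\ge2$
\begin{equation}\label{commutator}
\partial[x_{v_1},\dots,x_{v_k}]=\pm X_{\kappa(v_1)}\cdots X_{\kappa(v_k)}(e_{v_1}-e_{v_2})\in L_k.
\end{equation}

\subsection{The narrow class group as a quotient of $L$}\label{sec-words}

Let $(q_v)_{v\in V}$ be distinct primes congruent to $1$ modulo $4$, and put
\begin{equation}\label{field}
d_i=\prod_{\kappa(v)=i}q_v,\qquad K=\Q(\sqrt{d_1},\dots,\sqrt{d_t}).
\end{equation}
We identify $\Gal(K/\Q)$ with $G$ by letting $g_i$ change the sign of $\sqrt{d_i}$ only. Let $\Gamma$ be the Galois group of the maximal pro-$2$ extension of $\Q$ unramified outside the $q_v$ and $\infty$. For each $v$, choose a prime of $\overline\Q$ above $q_v$, with an inertia generator $\tilde x_v$ and a Frobenius lift $\tilde y_v$.

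\begin{theorem}[{Koch; \cite[\S 11.4]{Koch}, \cite[Ch.~7]{Morishita}}]\label{Koch}
The homomorphism $F\to\Gamma$ given by $x_v\mapsto\tilde x_v$ is surjective. If $y_v\in F$ is a preimage of $\tilde y_v$, then its kernel is the closed normal subgroup generated by the elements $r_v=y_vx_vy_v^{-1}x_v^{-q_v}$.
\end{theorem}

Let $c\in F$ be a preimage of $\tilde c$. We call $(c,(y_v)_v)$ a \textit{system of words} for the primes $q_v$. The elements $c$ and $r_v$ lie in $R$. A direct computation gives
\begin{equation}\label{relator}
\partial r_v=(\varphi(y_v)-1)m_v-X_{\kappa(v)}\partial y_v.
\end{equation}
This element is killed by $1+g_{\kappa(v)}$. Hence there is a $\Lambda$-linear map
\[
\rho:M\to L,\qquad \rho(m_v)=\partial r_v .
\]
We write $\cR=\rho(M)$.

\begin{lemm}\label{classgroup}
The following statements hold.
\begin{enumerate}
\item[(i)] We have $\Cl_2^+(K)\simeq L/\cR$. An element $j\in\Lambda$ reduces modulo $2$ to an element of $\Sig(K)$ if and only if $j\,\partial c\in\cR$.
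\item[(ii)] There is an element $\alpha=\sum_va_vm_v$, with $a_v\in\Lambda^\times$ for all $v$, such that $2\,\partial c=\rho(\alpha)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) The Fox derivatives give an exact sequence $0\to R^{\mathrm{ab}}\to\Lambda^V\to I\to0$, in which $e_v$ maps to $X_{\kappa(v)}$ (cf.\ \cite[\S 5.6]{NSW}). The image of $x_v^2$ is $(1+g_{\kappa(v)})e_v$. Thus $\partial$ identifies $L$ with the quotient of $R^{\mathrm{ab}}$ by the conjugates of the $x_v^2$. These conjugates generate the inertia groups of the finite primes of $K$. By Theorem \ref{Koch} and class field theory, $L/\cR\simeq\Cl_2^+(K)$.

The signature map fits into an exact sequence $E_K\to\F_2[G]\to\Cl_2^+(K)$ of $G$-modules. Under Artin reciprocity, the image of $1\in\F_2[G]$ is the complex conjugation at the given real place. This is the class of $\partial c$.

(ii) Since $c^2$ is trivial in $\Gamma$, we have $2[c]=\sum a_v[r_v]$ in $R^{\mathrm{ab}}$ for some $a_v\in\Lambda$. Consider the image of this equation in $F^{\mathrm{ab}}=\Z_2^V$. If $c_v$ is the $v$-th coordinate of $c$ and $\bar a_v$ is the augmentation of $a_v$, then $2c_v=(1-q_v)\bar a_v$. The $v$-th factor of $\Gamma^{\mathrm{ab}}=\bigoplus_v\Z_2/(q_v-1)$ is the Galois group of the maximal $2$-subextension of $\Q(\zeta_{q_v})$. This field is imaginary, so $q_v-1$ does not divide $c_v$. Hence $\bar a_v$ is odd, and $a_v$ is a unit of the local ring $\Lambda$.
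\end{proof}

\section{A criterion for the signature group}\label{sec-criterion}

In this section, we determine $\Sig(K)$ from partial information on a system of words. Fix vertices $o_1,\dots,o_t$ with $\kappa(o_i)=i$. Fix also a possibly empty set $S$ of vertices of colour $t$ with $o_t\notin S$. We call the elements of $S$ \textit{special}.

Let $V^0=V\setminus S$, and let $M^0,L^0,M_k^0,L_k^0$ be the lattices attached to $V^0$. We put
\[
z_v=m_v-m_{o_t}\quad(v\in S),\qquad Z=\bigoplus_{v\in S}\Lambda z_v .
\]
Then $M=Z\oplus M^0$ and $L=Z\oplus L^0$. Let $\pi:M\to M^0$ be the projection with kernel $Z$. Note that $X_t$ acts on $Z$ as multiplication by $-2$.

\begin{prop}\label{criterion}
Let $b_v\in I$ for $v\in S$, and let $J\subseteq\F_2[G]$ be the common annihilator of the elements $b_vX_t \bmod 2$. Let $K$ be the field \eqref{field}, and suppose that there is a system of words for which the following conditions hold.
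\begin{enumerate}
\item[(a)] The group $\Cl_2^+(k)$ is killed by $2$ for every quadratic subfield $k$ of $K$.
\item[(b)] For $v\in S$, we have $y_v\equiv x_vx_{o_t}$ modulo the Frattini subgroup of $F$, and $\pi\partial y_v\in L^0_{n+1}$.
\item[(c)] We have $\partial c\equiv\sum_{v\in S}b_vz_v \pmod{L_{n+1}}$.
\end{enumerate}
Then $\Sig(K)=J$.
\end{prop}

\begin{proof}
In $\Z[G]$, we have the norm relation
\[
2^{t-1}=\sum_{(G:H)=2}s_H-(2^{t-1}-1)s_G .
\]
The action of $s_H$ on $\Cl_2^+(K)$ factors through $\Cl_2^+(K^H)$, and $s_G$ acts as zero. By (a), it follows that $2^tL\subseteq\cR$. Lemma \ref{filtration} (i) then gives
\begin{equation}\label{deep}
L_{n+1}\subseteq4\cR .
\end{equation}

For $v\in S$, put $z_v'=\partial y_v-\pi\partial y_v\in Z$. By (b) and \eqref{magnus}, we have $\varphi(y_v)=1$ and $\partial y_v\equiv z_v\pmod{M_2}$. Hence $z_v'\equiv z_v\pmod{IZ}$, and the $z'_v$ generate $Z$ by Nakayama's lemma. Comparing ranks, we see that
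\[
\theta:\bigoplus_{v\in S}\Lambda m_v\to Z,\qquad m_v\mapsto z_v',
\]
is an isomorphism. By \eqref{relator}, (b) and \eqref{deep}, we have $\rho(m_v)\equiv2z_v'\pmod{4\cR}$ for $v\in S$.

Let $\beta=\theta^{-1}(\sum b_vz_v)$. By (c) and \eqref{deep}, we have
\begin{equation}\label{twoc}
2\,\partial c\equiv\rho(\beta)\pmod{4\cR}.
\end{equation}
Let $j\in\Lambda$, with image $\bar j\in\F_2[G]$. Since $\Lambda X_t\cap2\Lambda=2\Lambda X_t$, we also have
\begin{equation}\label{ann}
j\beta\in2M\iff jb_vX_t\in2\Lambda\ \text{ for all }v\in S\iff\bar j\in J.
\end{equation}
If $\bar j\in J$, then \eqref{twoc} and \eqref{ann} give $2j\,\partial c\in2\cR$. As $L$ is torsion-free, $j\,\partial c\in\cR$. Thus $J\subseteq\Sig(K)$.

For the converse, we first determine $\ker\rho$. By \eqref{twoc} and Lemma \ref{classgroup} (ii), there is an element $\gamma\in\ker\rho$ with $\gamma\equiv\alpha-\beta\pmod{4M}$. Its component at $o_i$ is $a_{o_i}m_{o_i}$ modulo $2$, where $a_{o_i}$ is a unit. The common annihilator of $X_1,\dots,X_t$ in $\F_2[G]$ is $(s_G)$, and $s_G$ kills $M$. Therefore, the map $\Lambda/(s_G)\to M$ sending $1$ to $\gamma$ is injective modulo $2$. Its image is thus a saturated sublattice of rank $2^t-1$. Since $\cR$ has finite index in $L$, the lattice $\ker\rho$ has the same rank as $I$, namely $2^t-1$. Hence $\ker\rho=\Lambda\gamma$.

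Now suppose that $\bar j\in\Sig(K)$, say $j\,\partial c=\rho(m)$. Then $j\alpha-2m\in\ker\rho$, so
\[
j\alpha\equiv j'(\alpha-\beta)\pmod{2M}
\]
for some $j'\in\Lambda$. The components at $o_1,\dots,o_t$ show that $j\equiv j'$ modulo $(2,s_G)$. It follows that $j\beta\in2M$, and $\bar j\in J$ by \eqref{ann}.
\end{proof}

\section{Coloured graphs and blocks}\label{sec-graphs}

In this section, we choose the set $V$. We equip it with a graph, which will account for condition (a) of Proposition \ref{criterion}, and with a family of subsets, which will account for (b) and (c).

\subsection{A graph of Legendre symbols}

The \textit{Laplacian} of a graph is the matrix over $\F_2$ which agrees with the adjacency matrix off the diagonal and whose rows have sum zero.

\begin{theorem}[{R\'edei; cf.\ \cite{Stevenhagen}}]\label{Redei}
Let $d>1$ be a product of distinct primes congruent to $1$ modulo $4$. Join two prime divisors $q,q'$ of $d$ when $\bigl(\frac{q}{q'}\bigr)=-1$. Then $\Cl_2^+(\Q(\sqrt d))$ is killed by $2$ if and only if the kernel of the Laplacian of this graph consists of the constant vectors.
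\end{theorem}

We call a graph coloured by $[t]$ \textit{rigid} if, for every non-empty $U\subseteq[t]$, the subgraph induced on the vertices with colours in $U$ has only constant vectors in the kernel of its Laplacian. Attaching to a vertex a new leaf of the same colour preserves rigidity.

\begin{lemm}\label{rigid}
There is a rigid graph with exactly $D=2^t-1$ vertices of each colour.
\end{lemm}

\begin{proof}
Take a vertex $o_i$ of each colour $i$. For each set $A=\{i_1<\dots<i_r\}\subseteq[t]$ with $r\ge2$, take further vertices $u_j=u_{A,j}$ and $w_j=w_{A,j}$ of colour $i_j$, for $1\le j\le r$.

We regard vertices as coordinate functions. For linear forms $l,l'$, we write $l^2=l\otimes l$ and $l\cdot l'=l\otimes l'+l'\otimes l$. The Laplacian is the matrix of the bilinear form $\sum(v+v')^2$, where the sum runs over the edges $vv'$. For a vertex $v\ne o_i$ of colour $i$, put $\bar v=v+o_i$. We use three sets of edges, whose contributions to the form attached to $U$ are as follows.
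\begin{itemize}
\item The edge $vo_i$ contributes $\bar v^2$ if $i\in U$, and $0$ otherwise.
\item Let $v'\neq v,o_{i'}$ have colour $i'$. The edges $vv'$, $vo_{i'}$, $o_iv'$, $o_io_{i'}$, the last being omitted if $i=i'$, contribute $\bar v\cdot\bar v'$ if $i,i'\in U$, and $0$ otherwise.
\item Let $i'\ne i$. The triangle on $v,o_i,o_{i'}$ contributes $\bar v\cdot(o_i+o_{i'})$ if $i,i'\in U$. It contributes $\bar v^2$ if $i\in U$ and $i'\notin U$, and $0$ if $i\notin U$.
\end{itemize}
Our graph is the sum modulo $2$, over all $A$, of the sets of edges corresponding to the terms of
\[
\bar u_1\cdot(o_{i_1}+o_{i_r})+\sum_{j=1}^r\bar u_j\cdot\bar w_j+\sum_{j=1}^{r-1}\bar w_j\cdot\bar u_{j+1}+\bar w_r^{\,2}.
\]

Fix $U$, and consider a vector in the radical of the form, using the $\bar v$ and the $o_i$ as coordinates. If $A\subseteq U$, then the vector satisfies
\[
\bar w_1=o_{i_1}+o_{i_r},\qquad \bar w_{j+1}=\bar w_j,\qquad \bar u_j=\bar u_{j+1},\qquad \bar u_r=\bar w_r .
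\]
So all these coordinates equal $o_{i_1}+o_{i_r}$.

If $A\not\subseteq U$, divide the indices $j$ with $i_j\in U$ into maximal runs of consecutive integers. On a run that does not start at $1$, the equations force first the $\bar w_j$ and then the $\bar u_j$ to vanish. A run that starts at $1$ ends before $r$, so its $\bar u_j$ vanish. Its $\bar w_j$ then equal $o_{i_1}+o_{i_r}$ if $i_r\in U$, and $0$ otherwise.

The equation attached to the coordinate $o_i$ is therefore $\sum(o_{\min A}+o_{\max A})=0$, where the sum runs over the sets $A\subseteq U$ that have $i$ as an endpoint. The number of subsets of $U$ with two given endpoints is odd exactly when these endpoints are consecutive in $U$. Hence $(o_i)_{i\in U}$ is killed by the Laplacian of a path, and it is constant. Then all the $\bar v$ vanish, so the vector is constant.
\end{proof}

We now define $V$. Choose an odd prime $p>2n(D+n)$. For each $i$, assign the \textit{positions} $1,\dots,D$ to the vertices of colour $i$ in Lemma \ref{rigid}, with $o_i$ at position $D$. Attach to $o_i$ a path of new vertices of colour $i$, with positions $D+1,\dots,p$. This gives the set $V^0$, which has one vertex of each colour at each position in $\Z/p\Z$.

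Finally, given a finite set $S$, attach its elements to $o_t$ as leaves of colour $t$ and position $D$. We obtain a rigid graph $\cG$ on $V=V^0\sqcup S$. The positions of adjacent vertices have distance at most $D$ in $\Z/p\Z$.

\subsection{Blocks}

\begin{defi}
Let $2\le k\le n$. A \textit{block} of size $k$ is a set $B=\{v_1,\dots,v_k\}\subseteq V$ such that the positions of $v_1,\dots,v_k$ form an arithmetic progression with difference $D+k$ in $\Z/p\Z$. This determines the numbering of $B$, and we put $x_B=[x_{v_1},\dots,x_{v_k}]$. We write $\cB$ for the set of blocks, and $\cB^0$ for the set of blocks contained in $V^0$. A \textit{face} is a subset of a block.
\end{defi}

\begin{lemm}\label{blocks}
The following statements hold.
\begin{enumerate}
\item[(i)] A block contains no edge of $\cG$, no other block, and at most one special vertex.
\item[(ii)] For $2\le k\le n$, the elements $\partial x_B$ with $B\in\cB$ and $|B|=k$ generate $L_k/L_{k+1}$. Those with $B\in\cB^0$ generate $L_k^0/L^0_{k+1}$.
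\end{enumerate}
\end{lemm}

\begin{proof}
(i) By the choice of $p$, the least distance between the positions of two vertices in a block of size $k$ is exactly $D+k$. All three claims follow.

(ii) Let $U\subseteq[t]$ with $1\le|U|\le k$. Call two vertices $v,w$ with colours in $U$ \textit{neighbours} if their positions differ by $\pm(D+k)$ and, when $|U|\ge2$, their colours are different. Two neighbours are the first two vertices of a block of size $k$ whose set of colours is $U$ and whose other vertices lie in $V^0$. For this block, \eqref{commutator} gives $\partial x_B=\pm2^{k-|U|}X_U(e_v-e_w)$. Since $p$ is an odd prime, any two vertices with colours in $U$ are joined by a chain of neighbours, both in $V$ and in $V^0$. The claim follows from Lemma \ref{filtration} (ii).
\end{proof}

\subsection{Functions of small bias}

Let $Q\ge1$, let $B$ be a block, and let $\nu:[Q]^B\to\F_2$ be a function. The \textit{bias} of $\nu$ is the supremum of
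\[
\Bigl|\,Q^{-|B|}\sum_{a\in[Q]^B}(-1)^{\nu(a)}\prod_{v\in B}h_v(a)\Bigr|
\]
over all complex-valued functions $h_v$ such that $|h_v|\le1$ and $h_v(a)$ does not depend on $a_v$.

\begin{lemm}\label{bias}
Let $\epsilon>0$. If $Q$ is large enough, then there are functions
\[
\mu_{\infty,B}:[Q]^B\to\F_2\quad(B\in\cB),\qquad \mu_{v,B}:[Q]^B\to\F_2\quad(v\in S,\ B\in\cB^0)
\]
such that, for each block $B$, every non-empty sum of distinct functions attached to $B$ has bias less than $\epsilon$.
\end{lemm}

\begin{proof}
Let $k=|B|$. Applying the Cauchy--Schwarz inequality once in each variable gives the usual box inequality (cf.\ \cite{Gowers}):
\[
\mathrm{bias}(\nu)^{2^k}\le Q^{-2k}\sum_{a^0,a^1\in[Q]^B}\ \prod_{\omega\in\{0,1\}^B}(-1)^{\nu((a_v^{\omega_v})_v)} .
\]
Choose all the values of all the functions independently and uniformly at random. Each sum $\nu$ under consideration is then uniformly random. A term on the right has expectation zero when $a_v^0\ne a_v^1$ for all $v$. So the right side has expectation at most $k/Q$. The number of sums $\nu$ does not depend on $Q$, and the claim follows from Markov's inequality.
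\end{proof}

\section{Families of primes with prescribed Milnor invariants}\label{sec-grids}

Throughout this section, we fix $Q$ and arbitrary functions $\mu_{\infty,B}$ and $\mu_{v,B}$, indexed as in Lemma \ref{bias}. We construct $Q$ primes for each vertex. Put $T=V\times[Q]$.

We call a monomial $Y_{v_1,i_1}\cdots Y_{v_j,i_j}$ \textit{admissible} if the vertices $v_1,\dots,v_j$ are distinct and form a face. Let $\mathcal A$ be the quotient of $\F_2\langle Y_\tau:\tau\in T\rangle$ by the ideal spanned by the other monomials. The involutions $\xi_\tau=1+Y_\tau$ generate a finite $2$-group $P\subseteq\mathcal A^\times$. Setting $Y_{v,i}=0$ for $v\in S$ defines an endomorphism of $P$, which we write as $\xi\mapsto\xi^0$.

For a block $B=\{v_1,\dots,v_k\}$ and $a\in[Q]^B$, we put
\[
\xi_B(a)=[\xi_{v_1,a_{v_1}},\dots,\xi_{v_k,a_{v_k}}]=1+[Y_{v_1,a_{v_1}},\dots,Y_{v_k,a_{v_k}}],
\]
where the second bracket is the Lie bracket. Blocks are maximal faces by Lemma \ref{blocks} (i). Hence $\xi_B(a)-1$ is annihilated on both sides by every $Y_\tau$. In particular, $\xi_B(a)$ is central in $P$ and has square $1$.

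\begin{defi}\label{adapted}
A family $(q_\tau)_{\tau\in T}$ of distinct primes congruent to $1$ modulo $4$ is \textit{adapted} if there are a homomorphism $\Phi:G_\Q\to P$ unramified outside the $q_\tau$ and $\infty$, and an inertia generator $\tilde x_\tau$ and a Frobenius lift $\tilde y_\tau$ at some prime above each $q_\tau$, such that:
\begin{enumerate}
\item[(A1)] for $v\neq w$, we have $\bigl(\frac{q_{v,i}}{q_{w,j}}\bigr)=-1$ if and only if $v$ and $w$ are adjacent in $\cG$;
\item[(A2)] $\Phi(\tilde x_\tau)=\xi_\tau$ for all $\tau\in T$;
\item[(A3)] $\Phi(\tilde c)=\prod_{B\in\cB}\prod_{a}\xi_B(a)^{\mu_{\infty,B}(a)}$;
\item[(A4)] $\Phi(\tilde y_{v,i})^0=\prod_{j\in[Q]}\xi_{o_t,j}\cdot\prod_{B\in\cB^0}\prod_a\xi_B(a)^{\mu_{v,B}(a)}$ for all $v\in S$ and $i\in[Q]$.
\end{enumerate}
\end{defi}

We need the following consequence of global duality. A cohomology class is called \textit{unramified} at a prime if its restriction to the inertia group is trivial.

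\begin{lemm}\label{PT}
Let $N$ be a finite $\F_2[G_\Q]$-module, let $N^*=\Hom(N,\F_2)$, and let $\mathcal H\subseteq H^1(\Q,N^*)$ be the finite group of classes that are unramified at all odd primes. Let $\tilde x$ and $\tilde y$ be an inertia generator and a Frobenius lift at a prime above an odd prime $q$. Assume that $\tilde c$ and the decomposition group at $q$ act trivially on $N$. Let $\omega_0,\omega_\infty\in N$ satisfy
\[
\langle f(\tilde y),\omega_0\rangle=\langle f(\tilde c),\omega_\infty\rangle\qquad\text{for all }f\in\mathcal H .
\]
Then there is a cocycle $\eta:G_\Q\to N$ with $\eta(\tilde x)=\omega_0$ and $\eta(\tilde c)=\omega_\infty$, whose class is trivial at $2$ and unramified at all odd primes other than $q$.
\end{lemm}

\begin{proof}
At each odd prime, the unramified classes of $N$ and of $N^*$ are exact annihilators under local duality \cite[Thm.~2.17]{DDT}. The element $\omega_\infty$ defines a local class at $\infty$, and $\omega_0$ defines a local class at $q$ modulo unramified classes. Their local pairings with $f\in\mathcal H$ are the two sides of the assumed equality. The sum of these pairings is thus zero, and the Poitou--Tate exact sequence \cite[\S 8.6]{NSW} provides $\eta$.
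\end{proof}

We order $V$ so that the special vertices come last, and we write $v_*$ for the last vertex.

\begin{prop}\label{grid}
There are primes $q_{v,i}$ for $v\ne v_*$ and $i\in[Q]$, and sets of primes $\mathcal P_1,\dots,\mathcal P_Q$ of positive natural density, such that every choice of distinct primes $q_{v_*,i}\in\mathcal P_i$ gives an adapted family.
\end{prop}

\begin{proof}
We add one vertex at a time. Let $V'$ be the set of vertices preceding $v$, and let $P'$ be the subgroup of $P$ generated by the $\xi_{w,j}$ with $w\in V'$. Suppose that we have primes for $V'$ and a surjection $\Phi':G_\Q\to P'$ satisfying Definition \ref{adapted} for $V'$, where the product in (A3) is restricted to the blocks contained in $V'$. This holds trivially when $V'$ is empty.

\medskip\noindent\textit{Step 1: the module.}
Fix $i\in[Q]$, and let $\omega_0=Y_{v,i}$. Let $N=N_i\subseteq\mathcal A$ be the span of the $P'$-conjugates of $\omega_0$. The group $G_\Q$ acts on $N$ by conjugation through $\Phi'$. The element $\tilde c$ acts trivially, since $\Phi'(\tilde c)$ is central in $P$. Put
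\[
\omega_\infty=\sum_B\ \sum_{a:\,a_v=i}\mu_{\infty,B}(a)\,(\xi_B(a)-1),
\]
where $B$ runs over the blocks with $v\in B\subseteq V'\cup\{v\}$. The group $1+N$ contains $\xi_{v,i}$ and is normalized by $P'$, so $\omega_\infty\in N$. We may therefore write $\omega_\infty=\sum_{l=1}^h\gamma_l\omega_0$ with $\gamma_l\in G_\Q$. The number $h$ is even, because $\omega_\infty$ has no linear term.

\medskip\noindent\textit{Step 2: the Frobenius element.}
For a block $B\subseteq V'$, let $\tilde x_B(a)\in G_\Q$ be the commutator of inertia generators corresponding to $\xi_B(a)$. We define $\sigma=\sigma_1\sigma_2\sigma_3$, where
\[
\sigma_1=\prod_{l=1}^h\gamma_l^{-1}\tilde c\,\gamma_l,\qquad
\sigma_2=\prod_{\substack{w\in V'\\ w\text{ adjacent to }v}}\ \prod_{j\in[Q]}\tilde x_{w,j},\qquad
\sigma_3=\prod_{B\in\cB^0}\prod_a\tilde x_B(a)^{\mu_{v,B}(a)} .
\]
Here the exponents are taken in $\{0,1\}$, and $\sigma_3=1$ if $v$ is not special. No face contains two adjacent vertices, so each factor of $\sigma_2$ acts trivially on $N$. The same is true of the factors of $\sigma_1$ and $\sigma_3$, whose images are central in $P$. We claim that
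\begin{equation}\label{pairing}
\langle f(\sigma),\omega_0\rangle=\langle f(\tilde c),\omega_\infty\rangle
\end{equation}
for every cocycle $f$ whose class lies in the group $\mathcal H$ of Lemma \ref{PT}.

On the kernel of the action on $N$, the cocycle $f$ is a $G_\Q$-equivariant homomorphism. Hence
\[
\langle f(\sigma_1),\omega_0\rangle=\sum_l\langle f(\tilde c),\gamma_l\omega_0\rangle=\langle f(\tilde c),\omega_\infty\rangle .
\]
Since $f$ is unramified at the odd primes, we have
\begin{equation}\label{unr}
f(\tilde x_{w,j})\in(\tilde x_{w,j}-1)N^*\qquad(w\in V').
\end{equation}
In particular, $f(\sigma_2)=0$.

It remains to treat $\sigma_3$. For $W\subseteq V'$, let $N(W)$ be the submodule of elements of $N$ all of whose monomials involve every vertex of $W$. It is zero unless $W\cup\{v\}$ is a face. If all monomials of $\Phi'(\gamma)-1$ involve every vertex of $W'$, then
\begin{equation}\label{support}
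(\gamma^{\pm1}-1)N(W)\subseteq N(W\cup W').
\end{equation}
Let $u$ be a left-normed commutator of inertia generators attached to vertices $w_1,\dots,w_k\in V'$. Then \eqref{support} applies to $u$ and to its conjugates, with $W'=\{w_1,\dots,w_k\}$. We show by induction on $k$ that
\begin{equation}\label{vanishing}
\langle f(u),N(W)\rangle=0\quad\text{if }W\cup\{w_1,\dots,w_k,v\}\text{ is not a face.}
\end{equation}
For $k=1$, this follows from \eqref{unr} and \eqref{support}. For $u=[u',x]$ and $\omega\in N(W)$, formula \eqref{crossed} gives
\[
\langle f(u),\omega\rangle=\langle f(u'),(1-u'x^{-1}u'^{-1})\omega\rangle+\langle f(x),(u'^{-1}-u^{-1})\omega\rangle .
\]
The second arguments on the right lie in $N(W\cup\{w_k\})$ and $N(W\cup\{w_1,\dots,w_{k-1}\})$, respectively. So both terms vanish by induction.

If $v$ is special and $B\in\cB^0$, then $B\cup\{v\}$ is not a face. By \eqref{vanishing} with $W=\emptyset$, we get $\langle f(\sigma_3),\omega_0\rangle=0$. This proves \eqref{pairing}.

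\medskip\noindent\textit{Step 3: the primes.}
Choose a finite Galois extension of $\Q$ containing $\sqrt{-1}$, through which $\Phi'$ and cocycles representing all the classes of $\mathcal H$ factor. Let $\mathcal P_i$ be the set of primes that are unramified in this field and whose Frobenius class contains $\sigma$. By Chebotarev's theorem, $\mathcal P_i$ has positive density. It depends only on $i$ and on the choices made for $V'$.

Choose any distinct primes $q_{v,i}\in\mathcal P_i$. Above each of them, choose a prime with a Frobenius lift $\tilde y_{v,i}$ that agrees with the corresponding $\sigma$ on that field, and an inertia generator $\tilde x_{v,i}$. As $h$ is even, $\sigma$ fixes $\sqrt{-1}$, and $\Phi'(\sigma_1)=1$. Hence $q_{v,i}\equiv1\pmod4$ and $\Phi'(\tilde y_{v,i})=\Phi'(\sigma_2\sigma_3)$.

The coefficient of $Y_{w,j}$ in $\Phi'$ is a quadratic character whose only ramified finite prime is $q_{w,j}$. It is therefore the character of $\Q(\sqrt{q_{w,j}})$. Together with quadratic reciprocity, this gives (A1). If $v$ is special, then $\Phi'(\sigma_2\sigma_3)$ is the right side of (A4).

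\medskip\noindent\textit{Step 4: the homomorphism.}
By \eqref{pairing} and Lemma \ref{PT}, we obtain a cocycle $\eta_i:G_\Q\to N_i$ for each $i$. Since $N_iN_{i'}=0$ for all $i$ and $i'$, the formula
\[
\Phi(\gamma)=\Bigl(1+\sum_i\eta_i(\gamma)\Bigr)\Phi'(\gamma)
\]
defines a homomorphism to the group $P''=(1+\sum_i N_i)\rtimes P'$ generated by $P'$ and the $\xi_{v,i}$. It is unramified outside the chosen primes and $\infty$. It satisfies (A3) and (A4) for $V'\cup\{v\}$, and $\Phi(\tilde x_{v,i})=\xi_{v,i}$.

On the inertia group of an earlier prime $q_\tau$, each $\eta_i$ is a coboundary. So $\Phi(\tilde x_\tau)$ is conjugate to $\xi_\tau$ by an element of $1+\sum_i N_i$. The image of $\Phi$ thus contains a conjugate of each generator of the $2$-group $P''$, and $\Phi$ is surjective by the Burnside basis theorem. We may therefore conjugate the prime above $q_\tau$, together with $\tilde x_\tau$ and $\tilde y_\tau$, by an element of $\ker\Phi'$ so that (A2) holds. This does not change $\Phi'(\tilde y_\tau)$, so (A4) is preserved. The induction is complete.
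\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec-proofB}

In this section, we select one prime for each vertex from an adapted family. Let $V$ be as in \S\ref{sec-graphs}, and consider the finite abelian group
\[
\Omega=L_2/L_{n+1}\times\bigl(L^0_2/L^0_{n+1}\bigr)^S .
\]
It does not depend on $Q$. We choose $Q$ and the functions $\mu_{\infty,B}$, $\mu_{v,B}$ by Lemma \ref{bias} with $\epsilon=1/|\Omega|$.

Let $(q_\tau)_{\tau\in T}$ be an adapted family, and let $F_T$ be the free pro-$2$ group on the $x_\tau$. Choose a system of words $(c,(y_\tau))$ in $F_T$ for the elements $\tilde x_\tau,\tilde y_\tau$ of Definition \ref{adapted}. For $\tau\in S\times[Q]$, we may assume that the coefficient of $Y_\tau$ in $y_\tau$ is odd. Indeed, replacing $\tilde y_\tau$ by $\tilde y_\tau\tilde x_\tau$ does not affect (A4).

For $a\in[Q]^V$, consider the homomorphism $F_T\to F$ that sends $x_{v,a_v}$ to $x_v$ and the other generators to $1$. Let $c(a)$ and $y_v(a)$ be the images of $c$ and $y_{v,a_v}$. They form a system of words for the primes $(q_{v,a_v})_{v\in V}$. The following observation is immediate from this definition.
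\begin{quote}
$(*)$ The coefficient $\co_{\mathbf v}(c(a))$ depends only on the coordinates of $a$ at the vertices occurring in $\mathbf v$. The coefficient $\co_{\mathbf v}(y_v(a))$ depends only on these coordinates and on $a_v$.
\end{quote}
By (A2), the map $F_T\to P$ induced by $\Phi$ is the Magnus expansion followed by reduction to $\mathcal A$. So (A3) gives the parity of the coefficient of every admissible monomial in $c$. For $v\in S$, condition (A4) does the same for the admissible monomials of $y_{v,i}$ that involve no special vertex.

In particular, the linear coefficients of $c(a)$ are even, so $\partial c(a)\in L_2$. For $v\in S$, condition (A1) and our normalization show that $y_v(a)\equiv x_vx_{o_t}$ modulo the Frattini subgroup. So $\pi\partial y_v(a)\in L_2^0$. We can therefore define
\[
\Psi:[Q]^V\to\Omega,\qquad \Psi(a)=\bigl(\partial c(a),(\pi\partial y_v(a))_{v\in S}\bigr).
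\]

\begin{prop}\label{surjective}
The map $\Psi$ is surjective.
\end{prop}

\begin{proof}
By Fourier inversion, it suffices to show that the mean of $\lambda\circ\Psi$ has absolute value less than $1/|\Omega|$ for every non-trivial character $\lambda=(\lambda_\infty,(\lambda_v)_{v\in S})$ of $\Omega$. Let $k$ be the largest integer such that $\lambda$ is non-trivial on $L_k\times(L_k^0)^S$. Then $2\le k\le n$. We extend $\lambda_\infty$ to a character of $M/M_{k+1}$, and each $\lambda_v$ to a character of $M^0/M^0_{k+1}$.

By \eqref{magnus}, $\lambda(\Psi(a))$ is then a product of factors of absolute value $1$. There is one factor for each coefficient $\co_{\mathbf v}(c(a))$ and each coefficient $\co_{\mathbf v}(y_v(a))$, where $v\in S$ and $\mathbf v$ has length at most $k$. By Lemma \ref{filtration} (i), a factor of length $k$ depends only on the parity of its coefficient. We shall choose a block $B$ of size $k$ and compute the factors that can depend on all the coordinates in $B$.

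\medskip\noindent\textit{Case 1: some $\lambda_{v_0}$ is non-trivial on $L_k^0$.}
By Lemma \ref{blocks} (ii), there is a block $B\in\cB^0$ of size $k$ with $\lambda_{v_0}(\partial x_B)=-1$. Since $B$ has no special vertex, $(*)$ shows that a factor can depend on all the coordinates in $B$ only if $\mathbf v$ is a permutation of $B$. By (A3) and (A4), the product of these factors is
\[
\lambda_\infty(\partial x_B)^{\mu_{\infty,B}(a|_B)}\prod_{v\in S}\lambda_v(\partial x_B)^{\mu_{v,B}(a|_B)}=(-1)^{\nu(a|_B)},
\]
where $\nu$ is a non-empty sum of the functions attached to $B$.

\medskip\noindent\textit{Case 2: every $\lambda_v$ is trivial on $L_k^0$.}
In this case, we choose the extensions of the $\lambda_v$ to be trivial on $M_k^0$. By Lemma \ref{blocks} (ii), there is a block $B\in\cB$ of size $k$ with $\lambda_\infty(\partial x_B)=-1$.

The factors of length $k$ coming from the $y_v(a)$ are now trivial. By $(*)$, a shorter factor coming from $y_v(a)$ can depend on all the coordinates in $B$ only if $v\in B$ and $\mathbf v$ is a permutation of $B\setminus\{v\}$. As $2M^0_{k-1}\subseteq M_k^0$, such a factor depends only on the parity of its coefficient. By Lemma \ref{blocks} (i), the face $B\setminus\{v\}$ lies in $V^0$, is not a block, and is different from $\{o_t\}$. So the coefficient is even by (A4), and the factor is $1$.

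The factors coming from $c(a)$ for which $\mathbf v$ is a permutation of $B$ have product $(-1)^{\nu(a|_B)}$, with $\nu=\mu_{\infty,B}$.

\medskip
In both cases, each remaining factor is independent of at least one coordinate in $B$. Grouping these factors, we obtain
\[
\lambda(\Psi(a))=(-1)^{\nu(a|_B)}\prod_{w\in B}h_w(a),
\]
where $|h_w|=1$ and $h_w$ does not depend on $a_w$. For each choice of the coordinates outside $B$, the mean over $[Q]^B$ has absolute value less than $1/|\Omega|$ by Lemma \ref{bias}. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We choose the basis of $G$ so that $g=g_t$. Since $\F_2[G]$ is a Frobenius algebra, every ideal is the annihilator of its annihilator. The annihilator of $(X_t)$ is $(X_t)$, so the annihilator of $J$ is a proper subideal of $(X_t)$. It is therefore generated by finitely many elements $b_vX_t \bmod 2$ with $b_v\in I$. We take their index set as $S$.

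Let $(q_\tau)$ be an adapted family. The element $\sum b_vz_v$ lies in $L_2$. By Proposition \ref{surjective}, there is $a\in[Q]^V$ with
\[
\Psi(a)=\Bigl(\sum_{v\in S}b_vz_v,\ 0\Bigr).
\]
Let $K$ be the field \eqref{field} attached to the primes $q_{v,a_v}$. Conditions (b) and (c) of Proposition \ref{criterion} hold by the choice of $a$. Condition (a) follows from (A1), the rigidity of $\cG$ and Theorem \ref{Redei}. Hence $\Sig(K)=J$.

It remains to count the fields. Fix the primes $q_{v,i}$ $(v\ne v_*)$ and the sets $\mathcal P_i$ of Proposition \ref{grid}. Call a further prime $\ell$ \textit{good} if, for some $(a_v)_{v\ne v_*}$, the field attached to the primes $q_{v,a_v}$ and $q_{v_*}=\ell$ has signature group $J$. If each $\mathcal P_i$ contained infinitely many primes that are not good, we could complete an adapted family with such primes. This would contradict the previous paragraph. So all but finitely many primes in some $\mathcal P_i$ are good.

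Distinct good primes give distinct fields. The field given by $\ell$ has discriminant $(\prod_vq_v)^{2^{t-1}}\ll\ell^{2^{t-1}}$. Since $\mathcal P_i$ has positive density, the lower bound follows. There are only finitely many ideals $J$ for each $t$, so the constant may be taken to depend only on $t$.
\end{proof}

\section{Quadratic extensions with the same signature rank}\label{sec-stable}

In this final section, we prove Theorem \ref{C} and deduce Theorem \ref{A}. We begin by recalling Kubota's invariant.

\begin{prop}[{\cite{Kubota}; cf.\ \cite[Prop.~2]{DK}}]\label{Kubota}
Let $d>1$ be squarefree, and suppose that the fundamental unit $\varepsilon>1$ of $\Q(\sqrt d)$ has norm $1$. Then there is a positive squarefree divisor $e\notin\{1,d\}$ of the discriminant such that $e$ is a norm from $\Q(\sqrt d)$ and $e\varepsilon$ is a square in $\Q(\sqrt d)$.
\end{prop}

Let $k$ be a real multiquadratic field, and let $\mathcal M$ be the set of positive squarefree integers $m$ with $\sqrt m\in k$. Let $\mathcal D\supseteq\mathcal M$ be the set of positive squarefree divisors of $2\prod_{m\in\mathcal M}m$. Both sets are groups under multiplication modulo squares.

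A \textit{state} is a family $(s_m,a'_m,a_m)_{m\in\mathcal M}$ with $s_m\in\mathcal D$ and $a_m',a_m\in\F_2$. It is \textit{balanced} if $\sum a'_m=\sum a_m$. It is \textit{trivial} if $a_m'=a_m$ and $s_m=m^{a_m}$ for all $m$. Each $\psi\in\Hom(\mathcal D,\F_2)$ defines a permutation of the finite set of states by
\[
T_\psi:(s_m,a_m',a_m)_m\longmapsto\bigl(s_m,\ a_m,\ a_m'+\psi(s_mm^{a_m})\bigr)_m .
\]
Trivial states are fixed by every $T_\psi$.

\begin{lemm}\label{automaton}
There is a finite sequence $\psi_1,\dots,\psi_l$ such that, for every non-trivial state $\mathbf x$, at least one of the states $T_{\psi_i}\cdots T_{\psi_1}\mathbf x$ $(0\le i\le l)$ is not balanced.
\end{lemm}

\begin{proof}
Let $O$ be a set of balanced states that is stable under every $T_\psi$. We first show that its elements are trivial. For a state, put $\delta_m=s_mm^{a_m}\in\mathcal D$. We claim that, for all $r\ge0$ and all $\chi_1,\dots,\chi_r,\psi\in\Hom(\mathcal D,\F_2)$, every state in $O$ satisfies
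\begin{equation}\label{moments}
\sum_{m\in\mathcal M}\chi_1(m)\cdots\chi_r(m)\,\psi(\delta_m)=0 .
\end{equation}
For $r=0$, this holds because $\mathbf x$ and $T_\psi\mathbf x$ are both balanced when $\mathbf x\in O$. Assume the claim for $r$. The values of $\chi_{r+1}(\delta_m)$ at the states $T_\psi\mathbf x$ and $T_0\mathbf x$ differ by $\chi_{r+1}(m)\psi(\delta_m)$, evaluated at $\mathbf x$. Apply \eqref{moments} to these two states, with $\chi_{r+1}$ in place of $\psi$, and subtract. This gives the claim for $r+1$.

The products $\chi_1\cdots\chi_r$ span the space of all functions $\mathcal M\to\F_2$. Hence $\delta_m=1$ for every $m$ and every state in $O$. Applying this to $\mathbf x$ and $T_0\mathbf x$, we get $s_m=m^{a_m}=m^{a'_m}$. So $a_m=a_m'$ for $m\ne1$. The same holds for $m=1$ because $\mathbf x$ is balanced. Thus $\mathbf x$ is trivial.

It follows that every non-trivial state is sent to an unbalanced state by some product of the $T_\psi$. We now treat the finitely many non-trivial states in turn. The image of such a state under the sequence constructed so far is again non-trivial, since the $T_\psi$ are permutations fixing the trivial states. So we can prolong the sequence until this image becomes unbalanced.
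\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\psi_1,\dots,\psi_l$ be as in Lemma \ref{automaton}. By Dirichlet's theorem and quadratic reciprocity, we can successively choose distinct primes $q_0,\dots,q_{l+1}\notin\mathcal D$ such that:
\begin{itemize}
\item $q_0\equiv3\pmod4$, and $q_i\equiv1\pmod4$ for $i\ge1$;
\item for $i\neq j$, we have $\bigl(\frac{q_i}{q_j}\bigr)=-1$ if and only if $|i-j|=1$;
\item $\bigl(\frac{b}{q_i}\bigr)=(-1)^{\psi_i(b)}$ for all $b\in\mathcal D$ and $1\le i\le l$.
\end{itemize}
Put $d=q_0\cdots q_{l+1}$ and $K=k(\sqrt d)$. For $m\in\mathcal M$, let $\varepsilon_m>1$ be the fundamental unit of $\Q(\sqrt{dm})$. It has norm $1$ because $q_0\mid d$, and so it is totally positive. We write the integer of Proposition \ref{Kubota} as
\[
e_m=s_m\prod_iq_i^{a_m(i)},\qquad s_m\in\mathcal D,\quad a_m(i)\in\{0,1\}.
\]
The Hilbert symbol $(e_m,dm)_{q_i}$ is trivial. For $1\le i\le l$, this says that
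\begin{equation}\label{recurrence}
a_m(i+1)=a_m(i-1)+\psi_i\bigl(s_mm^{a_m(i)}\bigr)\quad\text{in }\F_2 .
\end{equation}

Suppose that $u\prod_{m\in\Sigma}\varepsilon_m$ is a square in $K$, where $u\in E_k$ and $\Sigma\subseteq\mathcal M$. Then $u\prod_{m\in\Sigma}e_m$ lies in $k^{\times2}\cup d\,k^{\times2}$. The primes $q_i$ are unramified in $k$, so $\sum_{m\in\Sigma}a_m(i)\in\F_2$ does not depend on $i$.

For $0\le i\le l$, let $\mathbf x_i$ be the state whose $m$-th entry is $(s_m,a_m(i),a_m(i+1))$ for $m\in\Sigma$, and $(1,0,0)$ otherwise. All these states are balanced, and $\mathbf x_i=T_{\psi_i}\mathbf x_{i-1}$ by \eqref{recurrence}. By Lemma \ref{automaton}, the state $\mathbf x_0$ is trivial. Hence all the $\mathbf x_i$ equal $\mathbf x_0$, which means that $e_m\in\{1,dm\}$ for all $m\in\Sigma$. By Proposition \ref{Kubota}, the set $\Sigma$ is empty. The unit $u$ cannot lie in $d\,k^{\times2}$, so it is a square in $k$.

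We have shown that a basis of $E_k/E_k^2$, together with the $\varepsilon_m$, gives $2^{t-1}+2^{t-1}$ independent elements of $E_K/E_K^2$. This space has dimension $2^t$, so they form a basis. Since the $\varepsilon_m$ are totally positive, we conclude that $s(K)=s(k)$.

Finally, fix $q_0,\dots,q_l$. The prime $q_{l+1}$ may be any large prime in a suitable arithmetic progression, and the discriminant of $K$ is $\ll_k q_{l+1}^{2^{t-1}}$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $s=1$, we apply Theorem \ref{C} $t$ times, starting from $\Q$. Otherwise, let $r\le t$ be the integer with $2^{r-1}<s\le2^r$. Let $G'=(\Z/2\Z)^r$, and let $1\ne g\in G'$. The ideal $(g-1)$ of $\F_2[G']$ has dimension $2^{r-1}$, and all the composition factors of $\F_2[G']$ have dimension $1$. Hence there is an ideal $J\supsetneq(g-1)$ of dimension $s$. Theorem \ref{B} gives fields of degree $2^r$ and signature rank $s$. We then apply Theorem \ref{C} $t-r$ times. In each case, the last theorem applied gives the stated lower bound.
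\end{proof}

\begin{rema}
Theorem \ref{A} determines all the possible dimensions of $\Sig(K)$, whereas Theorems \ref{B} and \ref{C} realize only some of the ideals of $\F_2[G]$. We do not determine the full set of ideals that occur, nor the correct power of $\log\Delta$ in Theorem \ref{A}.
\end{rema}

\end{document}
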